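\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{\mathbb{E}}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sw}{Sw}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Davenport's question on six cubes]{A shorter answer to Davenport's question on six cubes over $\F_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of Glas and Hochfilzer states that a non-singular diagonal cubic form in six variables over $\F_q[t]$ has $O(|P|^{3+\eps})$ zeros of height less than $|P|$, provided that $\cha(\F_q)\neq 3$. We give a simpler proof, with an implied constant that does not depend on the form. It uses no oscillatory integrals, no averages over square-full moduli and no form of Hua's lemma. In characteristic $2$, only exponential sums with square-free moduli have to be estimated.
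\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K=\F_q(t)$ and $\OO=\F_q[t]$, and put $|x|=q^{\deg x}$ for $x\in\OO$. To a diagonal cubic form
\begin{equation}\label{eq:F}
F(\bm x)=F_1x_1^3+\dots+F_6x_6^3,\qquad F_i\in\OO\setminus\{0\},
\end{equation}
and a non-zero $P\in\OO$ we attach the counting function
\[
N(P)=\#\{\bm x\in\OO^6\colon |x_1|,\dots,|x_6|<|P|,\ F(\bm x)=0\}.
\]
Its expected order of magnitude is $|P|^3$. Over the integers, Hooley~\cite{Ho86,Ho97} and Heath-Brown~\cite{HB} obtained the upper bound $O(|P|^{3+\eps})$ by assuming the Riemann hypothesis, among other analytic properties, for the $L$-functions of cubic threefolds. Wang~\cite{Wang} showed that a large sieve hypothesis would serve as well. Over $K$ the Riemann hypothesis is a theorem of Deligne~\cite{WeilII}. Browning--Vishe~\cite{BV} brought it into the circle method, and Glas--Hochfilzer built on their work to obtain the following result~\cite[Theorem 1.1]{GH}.

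\begin{theorem}\label{th:main}
Suppose that $\cha(K)\neq3$ and that $F$ is as in~\eqref{eq:F}. For every $\eps>0$,
\[
N(P)\ll_{q,\eps}|P|^{3+\eps}.
\]
\end{theorem}

Write $M(P)$ for $N(P)$ when the equation is $x_1^3+x_2^3+x_3^3=x_4^3+x_5^3+x_6^3$. As recounted in~\cite{GH}, the bound for $M(P)$ settles a question that Davenport raised in 1964. It is also the mean value estimate behind the results of~\cite{GH} on Waring's problem and weak approximation in seven variables. The separate theorem on cubic surfaces in that paper is not considered here.

The purpose of this note is to give a simpler proof of Theorem~\ref{th:main}. The only earlier proof known to us is that of~\cite{GH}, whose machinery is refined by Browning--Glas--Wang~\cite{BGW} in order to remove the $\eps$ conditionally. We keep Hooley's plan of following Poisson summation by the Riemann hypothesis. Most of the remaining work can be avoided if one first passes to a mean value of a non-negative function and then makes use of its positivity.
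\begin{enumerate}[(1)]
\item Our moduli are divisors on $\PP^1$, as in the work of Hase-Liu~\cite{HL} and Sawin~\cite{Sawin}. The infinite place then behaves like any other, and Poisson summation is an identity in a finite ring. The weight functions and integral estimates of~\cite[Section 3]{GH} are not needed.
\item In odd characteristic we split off the zero frequency before taking sixth powers. No dual vector $\bm c$ then has both zero and non-zero entries, and the bad Euler factors can be bounded termwise. This replaces the averages over square-full moduli and the division into boxes in~\cite[Sections 4.3 and 6.2]{GH}.
\item In odd characteristic, $c_1\cdots c_6$ is square-full whenever $\bm c$ lies on the dual hypersurface. This observation replaces the linear independence of square roots, the analysis of partitions and Hua's lemma in~\cite[Section 5]{GH}.
\item In characteristic $2$ we majorise the Weyl sum by a sum with bi-additive phase, and show that square-free moduli are then enough.
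\end{enumerate}
The last point also removes a difficulty. The prime power estimate in Section 4.2 of the arXiv version of~\cite{GH} is taken over from the integers, but it fails in characteristic $2$, as we explain after Lemma~\ref{le:onevar}.

No lemma from earlier work on the circle method is assumed. The deep inputs are general theorems on $\ell$-adic cohomology, which are stated in Section~\ref{se:sums}.

\subsection*{Outline}
Section~\ref{se:background} reduces the theorem to one fixed form in each characteristic and expresses the count through complete exponential sums. These are estimated in Section~\ref{se:sums}, and the zeros of the dual form are counted in Section~\ref{se:dual}. The proof is completed in Section~\ref{se:odd} for odd $q$ and in Section~\ref{se:even} for even $q$.

\subsection*{Conventions}
We assume throughout that $3\nmid q$. Implied constants depend on $q$ and $\eps$ only, unless a subscript says otherwise, and we freely replace a multiple of $\eps$ by $\eps$. The symbol $\avg$ denotes an average over a finite set, and $V^\vee$ is the group of characters of a finite additive group $V$.

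\section{Function field background}\label{se:background}
Let $V_d$ be the space of polynomials of degree at most $d$, so that $V_d=0$ for $d<0$. We treat its elements as binary forms of degree $d$. Concretely, let $v$ be a place of $K$ with local ring $\OO_v$ and uniformiser $\varpi_v$. We send $x\in V_d$ to $x\in\OO_v$ if $v$ is finite and to $t^{-d}x\in\OO_v$ if $v=\infty$, and we write $v(x)$ for the valuation of the image. These maps respect the products $V_d\times V_e\to V_{d+e}$.

A \emph{divisor} will always be an effective divisor $D=\sum_v j_vv$ on $\PP^1$. It is \emph{square-free} if all $j_v\leq1$. Put
\[
R_D=\prod_v\OO_v/\varpi_v^{j_v}\OO_v,\qquad |D|=\#R_D=q^{\deg D}.
\]
If $\deg D=k$, then $D=\dv(r)=\sum_v v(r)v$ for some non-zero $r\in V_k$. The kernel of $V_d\to R_D$ is $rV_{d-k}$, and therefore
\begin{equation}\label{eq:onto}
V_d\to R_D\quad\text{is injective for $d\leq k-1$ and surjective for $d\geq k-1$.}
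\end{equation}
There are $O(q^k)$ divisors of degree $k$. If $\deg D\leq n$, then the usual divisor bound shows that there are $O(q^{\eps n})$ divisors $D'\leq D$. In particular, the number $\omega(D)$ of places in $D$ is $o(n)$.

\medskip\noindent\textbf{Characters.}
A character of $R_D$ is \emph{primitive} if it factors through no $R_{D'}$ with $D'<D$, that is, if its kernel contains no non-zero ideal. When $\deg D=k\geq1$, the image of $V_{k-2}$ is a hyperplane in $R_D$. We fix a non-trivial character $\psi_D$ of $R_D$ such that
\begin{equation}\label{eq:psi}
\psi_D(x)=1\qquad\text{for all }x\in V_{k-2}.
\end{equation}
It is primitive, because $V_{k-2}$ surjects onto $R_{D'}$ for every $D'<D$. Hence each character of $R_D$ has the form $\psi_{D,a}(x)=\psi_D(ax)$ for a unique $a\in R_D$, and it is primitive exactly when $a\in R_D^\times$. For $D=0$ both $R_D$ and $R_D^\times$ have one element, and $\psi_D=1$. We also write $\psi_{D,a}$ for the induced character of any $V_n$. Dirichlet's approximation theorem takes the following shape (compare~\cite{HL}).

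\begin{lemma}\label{le:dirichlet}
Let $n\geq0$ and $\chi\in V_n^\vee$.
\begin{enumerate}[(i)]
\item If $\chi$ is trivial on $rV_{n-k}$, where $0\neq r\in V_k$ and $k\leq n+1$, then $\chi=\psi_{D,a}$ for some $D\leq\dv(r)$ and $a\in R_D^\times$.
\item We always have $\chi=\psi_{D,a}$ for some $D$ with $\deg D\leq n/2+1$ and $a\in R_D^\times$.
\item Distinct pairs $(D,a)$ with $\deg D\leq n/2$ and $a\in R_D^\times$ give distinct characters of $V_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the character $\chi$ factors through $R_{\dv(r)}$ by~\eqref{eq:onto}, and we pass to its conductor. For (ii), take $k=\lfloor n/2\rfloor+1$. As $k>n-k$, the homomorphism $r\mapsto\chi(r\,\cdot)$ from $V_k$ to $V_{n-k}^\vee$ has non-zero kernel, so (i) applies. For (iii), note that $V_n$ surjects onto $R_{D+D'}$ when $\deg D,\deg D'\leq n/2$, and that a character of $R_{D+D'}$ is induced by only one primitive character.
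\end{proof}

\noindent\textbf{Poisson summation.}
The same choice of $\psi_D$ gives an exact summation formula.
\begin{lemma}\label{le:poisson}
Let $d\geq0$, $\deg D=k$ and $e=k-d-2$. Every function $f\colon R_D^n\to\mathbb C$ satisfies
\[
\avg_{\bm x\in V_d^n}f(\bm x)=\sum_{\bm c\in V_e^n}\ \avg_{\bm x\in R_D^n}f(\bm x)\psi_D(\bm c\cdot\bm x).
\]
\end{lemma}
\begin{proof}
If $e<0$, then $V_d$ surjects onto $R_D$ and the claim is clear. Otherwise $V_d$ and $V_e$ are subspaces of $R_D$ of complementary dimension. They are orthogonal under the perfect pairing $\psi_D(cx)$ by~\eqref{eq:psi}, so each is the annihilator of the other. Now sum over $\bm c$ first.
\end{proof}

\noindent\textbf{A non-negative mean value.}
From now on we work with the non-singular cubic form
\[
\Phi(\bm x)=\begin{cases}x_1^3+\dots+x_6^3&\text{if $q$ is odd,}\\
\sum_{i=1}^3x_ix_{i+3}(x_i+x_{i+3})&\text{if $q$ is even.}\end{cases}
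\]
For $d\geq0$ and $\chi\in V_{3d}^\vee$, set
\[
T_d(\chi)=\avg_{x\in V_d}\chi(x^3),\qquad W_d(\chi)=\avg_{\bm x\in V_d^6}\chi(\Phi(\bm x)),
\]
and define
\begin{equation}\label{eq:E}
E(d)=\sum_{\chi\in V_{3d}^\vee}W_d(\chi)=q^{-3d-5}\,\#\{\bm x\in V_d^6\colon\Phi(\bm x)=0\}.
\end{equation}

\begin{lemma}\label{le:reduction}
We have $W_d(\chi)\geq|T_d(\chi)|^6$. If $\deg P=d+1$, then $N(P)\leq q^{3d+5}E(d)$.
\end{lemma}
\begin{proof}
The substitution $x\mapsto-x$ shows that $T_d(\chi)$ is real, so $W_d=|T_d|^6$ for odd $q$. For even $q$ the polynomial $xy(x+y)$ is additive in each variable. Thus $\avg_x\chi(xy(x+y))$ is $0$ or $1$ for each $y$, and
\[
|T_d(\chi)|^2=\avg_{y\in V_d}\chi(y^3)\avg_{x\in V_d}\chi(xy(x+y))\leq\avg_{x,y\in V_d}\chi(xy(x+y)).
\]
The cube of the right-hand side is $W_d(\chi)$.

Next take $n\geq3d+\max_i\deg F_i$. By orthogonality and H\"older's inequality,
\[
N(P)=\avg_{\chi\in V_n^\vee}\prod_{i=1}^6\sum_{x\in V_d}\chi(F_ix^3)
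\leq\prod_{i=1}^6\Big(\avg_{\chi\in V_n^\vee}\Big|\sum_{x\in V_d}\chi(F_ix^3)\Big|^6\Big)^{1/6}=M(P).
\]
Finally, $M(P)=q^{3d+5}\sum_{\chi\in V_{3d}^\vee}|T_d(\chi)|^6\leq q^{3d+5}E(d)$.
\end{proof}

Theorem~\ref{th:main} is therefore a consequence of the bound
\begin{equation}\label{eq:goal}
E(d)\ll q^{\eps d}.
\end{equation}
To prove it we introduce, for $\bm c\in V_e^6$, the normalised sums
\[
S_D(\bm c)=|D|^{-4}\sum_{a\in R_D^\times}\sum_{\bm x\in R_D^6}\psi_D(a\Phi(\bm x)+\bm c\cdot\bm x).
\]
When $\deg D=k$ and $e=k-d-2$, Lemma~\ref{le:poisson} gives
\begin{equation}\label{eq:delta}
\sum_{a\in R_D^\times}W_d(\psi_{D,a})=q^{-2k}\sum_{\bm c\in V_e^6}S_D(\bm c).
\end{equation}

\section{Exponential sum estimates}\label{se:sums}
Rescaling $\bm x$ and $a$ by units shows that $S_D(\bm c)$ does not change if $\psi_D$ is replaced by another primitive character. By the Chinese remainder theorem, $S_D(\bm c)$ is thus multiplicative in $D$.

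Let $f$ be a cubic polynomial in $n$ variables over the field $R_v$, with non-singular cubic part. Deligne's bound~\cite[Th\'eor\`eme 8.4]{WeilI} states that
\begin{equation}\label{eq:deligne}
\Big|\sum_{\bm x\in R_v^n}\psi(f(\bm x))\Big|\leq2^n|v|^{n/2}
\end{equation}
for any non-trivial character $\psi$ of $R_v$. Hence, for all $v$ and $\bm c$,
\begin{equation}\label{eq:64}
|S_v(\bm c)|\leq64.
\end{equation}

Let $X\subset\PP^5$ be the hypersurface $\Phi=0$ over $\F_q$. The Gauss map $\nabla\Phi\colon X\to\PP^5$ is finite, so its image is a hypersurface, cut out by the \emph{dual form} $\Phi^*$. Over any algebraically closed field containing $\F_q$ we have
\begin{equation}\label{eq:dual}
\Phi^*(\bm c)=0\iff\bm c=\nabla\Phi(\bm x)\text{ for some $\bm x$ with }\Phi(\bm x)=0.
\end{equation}
If $\Phi^*(\bm c)\neq0$, then $X_{\bm c}=X\cap\{\bm c\cdot\bm x=0\}$ is a smooth cubic threefold. Given $\bm c\in V_e^6$ with $\Phi^*(\bm c)\neq0$, call a place \emph{bad} if it is infinite or divides $\Phi^*(\bm c)$, and \emph{good} otherwise. The bad places have total degree $O(e+1)$, so there are $o(e)$ of them as $e\to\infty$.

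\subsection{Contribution of the good places}
The next lemma is a version of~\cite[Lemmas 8.4 and 8.5]{BV}. We prove it directly for all characteristics other than $3$. The last step is Littlewood's classical passage from the Riemann hypothesis to a bound for $1/L$.

\begin{lemma}\label{le:RH}
Let $\bm c\in V_e^6$ with $\Phi^*(\bm c)\neq0$, and let $0<\eps<1$. The power series
\[
Z(u)=\prod_{v\ \mathrm{good}}\big(1+S_v(\bm c)u^{\deg v}\big)
\]
converges for $|u|<1$, and $Z(u)\ll q^{\eps e}$ on the circle $|u|=q^{-\eps}$.
\end{lemma}
\begin{proof}
Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. The groups $H^3(\,\cdot\,,\overline{\mathbb Q}_\ell(2))$ of the hyperplane sections of $X$ form a lisse sheaf $\mathcal H$ of rank $10$ on $B=\{\Phi^*\neq0\}\subset\PP^5$. Let $\mathcal F$ be its pullback under $\bm c$ to the affine curve $U\subset\PP^1$ of good places. For good $v$, the geometric Frobenius $\Fr_v$ acts on $\mathcal F$ with eigenvalues of modulus $|v|^{-1/2}$, and
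\[
\#X_{\bm c}(R_v)=\#\PP^3(R_v)-|v|^2\tr\Fr_v,\qquad\#X(R_v)=\#\PP^4(R_v)+O(|v|^2),
\]
by~\cite[Th\'eor\`emes 1.6 and 8.1]{WeilI}. Since $\bm c\neq\bm0$ in $R_v^6$, we may add the term $a=0$ to $S_v(\bm c)$. Summing over $a$, and then along each line of the cone $\Phi=0$, we get
\[
S_v(\bm c)=|v|^{-3}\big(1+|v|\,\#X_{\bm c}(R_v)-\#X(R_v)\big)=-\tr\Fr_v+O(|v|^{-1}).
\]
Thus $1+S_v(\bm c)z=\det(1-z\Fr_v)(1+O(|z|/|v|))$ for $|z|\leq1$. It follows that
\[
Z(u)=\frac{H(u)}{L(u)},\qquad L(u)=\prod_{v\ \mathrm{good}}\det(1-u^{\deg v}\Fr_v)^{-1},
\]
where $H$ is holomorphic for $|u|<1$ and is $O(1)$ for $|u|\leq q^{-\eps}$.

Grothendieck's trace formula gives $L=L_1/L_2$, where $L_i(u)=\det(1-u\Fr\mid H^i_c(U_{\overline\F_q},\mathcal F))$ and $\deg L_2\leq10$. By~\cite[Th\'eor\`eme 3.3.1]{WeilII}, the inverse roots of $L_i$ have modulus at most $q^{(i-1)/2}$. So $Z=HL_2/L_1$ is holomorphic for $|u|<1$, where also $L_2(u)\ll1$. It remains to bound $1/L_1$.

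We claim that $\beta=\deg L_1$ is $O(e+1)$. If $b$ is the total degree of the bad places, then the Grothendieck--Ogg--Shafarevich formula reads
\[
\deg L_1-\deg L_2=10(b-2)+\deg\Sw(\mathcal F),
\]
where $\Sw$ is the Swan conductor. We now use the fact that every lisse sheaf has bounded ramification~\cite[Definition 3.6 and Proposition 3.9]{EK}. Namely, for a lisse sheaf on the complement of a boundary divisor in a smooth projective variety over $\F_q$, there is an effective divisor $\Delta$ supported on the boundary with the following property. On each curve not contained in the boundary, the Swan conductor is at most the pullback of $\Delta$. Apply this to the pullback of $\mathcal H$ to $\PP^1\times B\subset\PP^1\times\PP^5$, and to the graph of $\bm c\colon\PP^1\to\PP^5$. This map has degree at most $e$, and $\Delta$ does not depend on $\bm c$. Hence $\deg\Sw(\mathcal F)\ll e+1$, which proves the claim.

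Let $\sigma_n$ be the sum of the $n$th powers of the inverse roots of $L_1$. Then $|\sigma_n|\leq\beta$. The trace formula over $\F_{q^n}$ also gives $|\sigma_n|\leq20q^{n/2}$, since the points of $U(\F_{q^n})$ and the group $H^2_c$ each contribute at most $10q^{n/2}$. For $|u|=q^{-\eps}$ we conclude that
\[
\log\frac1{|L_1(u)|}\leq\sum_{n\geq1}|\sigma_n|q^{-\eps n}\leq\sum_{n\geq1}\beta^{1-\eps}(20q^{n/2})^\eps q^{-\eps n}\ll(e+1)^{1-\eps}.
\]
Therefore $1/L_1(u)\ll q^{\eps e}$.
\end{proof}

\subsection{Prime power moduli}
The two lemmas below are used only for odd $q$. Their counterparts over the integers are due to Hooley~\cite{Ho86} and Heath-Brown~\cite{HB}.

\begin{lemma}\label{le:vanish}
If $\Phi^*(\bm c)\neq0$ and $v$ is good, then $S_{jv}(\bm c)=0$ for $j\geq2$.
\end{lemma}
\begin{proof}
Adding $\varpi_v^{j-1}(b,\bm y)$ to $(a,\bm x)$ changes the phase by $\varpi_v^{j-1}\big(b\Phi(\bm x)+(a\nabla\Phi(\bm x)+\bm c)\cdot\bm y\big)$. After averaging over $b$ and $\bm y$, only terms with $\Phi(\bm x)=0$ and $\bm c=-a\nabla\Phi(\bm x)$ in $R_v$ remain. By~\eqref{eq:dual} there are none.
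\end{proof}

\begin{lemma}\label{le:onevar}
Suppose that $q$ is odd. Let $\psi$ be a primitive character of $R=R_{jv}$, let $a\in\OO_v^\times$ and $c\in\OO_v$, and put $m=\min\{j/3,\lfloor v(c)/2\rfloor\}$. Then
\[
\Big|\sum_{x\in R}\psi(ax^3+cx)\Big|\leq2|v|^{(j+m)/2}.
\]
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is trivial and $j=1$ follows from~\eqref{eq:deligne}. Let $j\geq2$ and $\varpi=\varpi_v$. Shifting $x$ by multiples of $\varpi^{j-1}$ shows that only the classes with $3ax^2+c\equiv0\bmod\varpi$ contribute.

Suppose that $c$ is a unit. There are at most two such classes, and they consist of units. Let $\Sigma$ be the sum over one of them, say $x_0+\varpi R$. Writing the two variables in $|\Sigma|^2$ as $z\pm y/2$, we find that
\[
|\Sigma|^2=\sum_{y\in\varpi R}\psi(ay^3/4)\sum_{z\in x_0+\varpi R}\psi\big(y(3az^2+c)\big).
\]
The map $z\mapsto3az^2+c$ is a bijection from $x_0+\varpi R$ to $\varpi R$, so the inner sum vanishes unless $\varpi y=0$. Hence $|\Sigma|^2\leq|v|^j$, as required.

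Suppose that $\varpi\mid c$, so that only $x\in\varpi R$ contribute. For $j=2$ there are just $|v|$ terms. For $j\geq3$, a shift by a multiple of $\varpi^{j-2}$ leaves $x^3$ unchanged, and so the sum vanishes unless $\varpi^2\mid c$. In that case the substitution $x=\varpi y$ turns it into $|v|^2$ times a sum of the same kind, with $(j,c,\psi)$ replaced by $(j-3,c/\varpi^2,\psi(\varpi^3\,\cdot))$. This replaces $m$ by $m-1$, and the induction is complete.
\end{proof}

\begin{remark}
The lemma is false for even $q$. Take $j=3$. Then $y\mapsto\psi(a(1+y)^3-a)=\psi(a(y+y^2))$ is a character of $\varpi R$, and it equals $\psi(cy)$ for some $c\equiv a\bmod\varpi$. For this unit $c$ only the class $1+\varpi R$ contributes, and the summand is constant on it. The sum therefore has modulus $|v|^2$, which is not $O(|v|^{3/2})$.
\end{remark}

For odd $q$ the sum over $\bm x$ in $S_{jv}(\bm c)$ factors into six sums of the above kind. Summing trivially over $a$, we obtain
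\begin{equation}\label{eq:local}
|S_{jv}(\bm c)|\leq64\prod_{i=1}^6|v|^{\frac12\min\{j/3,\,\lfloor v(c_i)/2\rfloor\}}.
\end{equation}

\section{Points on the dual hypersurface}\label{se:dual}
Lemma~\ref{le:RH} says nothing about the zeros of $\Phi^*$, so we need to know that they are sparse.

\begin{lemma}\label{le:dual}
Let $e\geq0$. For odd $q$, there are $O(q^{(3+\eps)e})$ vectors $\bm c\in V_e^6$ with $\Phi^*(\bm c)=0$ and $c_1\cdots c_6\neq0$. For even $q$, there are $O(q^{3e}E(e))$ vectors $\bm c\in V_e^6$ with $\Phi^*(\bm c)=0$.
\end{lemma}
\begin{proof}
Let $q$ be odd. By~\eqref{eq:dual} we have $c_i=3x_i^2$, where $x_i\in\overline K$ and $x_1^3+\dots+x_6^3=0$. Suppose that a prime $\varpi\in\OO$ divides $c_1\cdots c_6$ exactly once, say $\varpi\mid c_1$. Then $K(x_2,\dots,x_6)$ is unramified at $\varpi$. But this field contains $x_1^3$, whose square $c_1^3/27$ has valuation $3$ at $\varpi$, a contradiction. So $c_1\cdots c_6$ is a square-full polynomial of degree at most $6e$. There are $O(q^{3e})$ of these, as each is a constant times $y^2z^3$ with $y,z\in\OO$. By the divisor bound, each arises from $O(q^{\eps e})$ vectors $\bm c$.

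For even $q$ we have $\nabla\Phi(\bm x)=(x_4^2,x_5^2,x_6^2,x_1^2,x_2^2,x_3^2)$, and hence $\Phi(\nabla\Phi(\bm x))=\Phi(\bm x)^2$. Thus $\Phi^*(\bm c)=0$ implies $\Phi(\bm c)=0$, and the claim follows from~\eqref{eq:E}.
\end{proof}

\section{Circle method in odd characteristic}\label{se:odd}
In this section we prove~\eqref{eq:goal} for odd $q$. Let $\deg D=k$ and $e=k-d-2$. Lemma~\ref{le:poisson} gives
\[
T_d(\psi_{D,a})=g(0)+\sum_{c\in V_e\setminus\{0\}}g(c),\qquad g(c)=\avg_{x\in R_D}\psi_D(ax^3+cx).
\]
Each $g(c)$ is real, because the phase is odd in $x$. We apply the inequality $(y+z)^6\leq32(y^6+z^6)$, expand the sixth powers and sum over $a\in R_D^\times$. Since $W_d=T_d^6\geq0$, Lemma~\ref{le:dirichlet}(ii) yields
\begin{equation}\label{eq:oddstart}
E(d)\leq32\sum_{0\leq k\leq3d/2+1}q^{-2k}\Big(|A_k(\bm0)|+\sum_{\bm c\in(V_e\setminus\{0\})^6}|A_k(\bm c)|\Big),
\end{equation}
where
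\[
A_k(\bm c)=\sum_{\deg D=k}S_D(\bm c).
\]
In this range $3e=k+(2k-3d-6)\leq k$. It suffices to show that the bracket in~\eqref{eq:oddstart} is $O(q^{(2+\eps)k})$.

\subsection{Contribution from zeros of the dual form}
By~\eqref{eq:local} we have $|S_D(\bm0)|\leq64^{\omega(D)}|D|$, and so $A_k(\bm0)\ll q^{(2+\eps)k}$. If no $c_i$ vanishes, let $G$ be the divisor of $c_1\cdots c_6\in V_{6e}$. Then~\eqref{eq:local} gives $|S_D(\bm c)|\leq64^{\omega(D)}|\gcd(D,G)|$, whence
\[
A_k(\bm c)\ll q^{\eps k}\sum_{D'\leq G}|D'|\cdot\frac{q^k}{|D'|}\ll q^{(1+\eps)k}.
\]
By Lemma~\ref{le:dual}, the non-zero vectors in~\eqref{eq:oddstart} with $\Phi^*(\bm c)=0$ contribute $O(q^{3e+(1+\eps)k})$. This is $O(q^{(2+\eps)k})$.

\subsection{Contribution from the remaining vectors}
For non-zero $c\in V_e$, put $\eta(c)=\prod_v|v|^{\lfloor v(c)/2\rfloor}$. Suppose that $\Phi^*(\bm c)\neq0$ and that no $c_i$ vanishes. By multiplicativity and Lemma~\ref{le:vanish},
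\[
\sum_{n\geq0}A_n(\bm c)u^n=Z(u)\prod_{v\ \mathrm{bad}}\ \sum_{j\geq0}S_{jv}(\bm c)u^{j\deg v}.
\]
For $|u|=q^{-\eps}$, the bound~\eqref{eq:local} shows that the factor at a bad place $v$ has modulus at most
\[
\frac{64}{1-q^{-\eps}}\prod_{i=1}^6|v|^{\frac12\lfloor v(c_i)/2\rfloor}.
\]
There are $o(e)$ bad places, so Lemma~\ref{le:RH} and Cauchy's coefficient estimate give
\[
A_k(\bm c)\ll q^{\eps k}\prod_{i=1}^6\eta(c_i)^{1/2}.
\]
The variables are now separated, and we average the square parts as in~\cite{Wang}. For any divisor $G$, at most $q^{e+1}|G|^{-2}$ non-zero $c\in V_e$ satisfy $\dv(c)\geq2G$. Therefore
\[
\sum_{c\in V_e\setminus\{0\}}\eta(c)^{1/2}\leq q^{e+1}\sum_G|G|^{-3/2}\ll q^e.
\]
The vectors with $\Phi^*(\bm c)\neq0$ thus contribute $O(q^{6e+\eps k})$, which is again $O(q^{(2+\eps)k})$. This proves~\eqref{eq:goal}, and hence Theorem~\ref{th:main}, for odd $q$.

\section{Square-free moduli and the case of characteristic 2}\label{se:even}
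Let $q$ be even. Fix $0<\delta<1/10$, suppose that $d$ is large in terms of $q$ and $\delta$, and put $h=\lceil\delta d\rceil$. We shall bound the contribution of the moduli of degree at most $3(d-h)/2$ by $E(d-h)$, and exchange each of the other moduli for a slightly larger square-free one. Both steps use Legendre's sieve.

\begin{lemma}\label{le:sieve}
Let $\mathcal B$ be a finite set of places, and let $b_v\in R_v$ for $v\in\mathcal B$. If $q^{l+1}>4^{\#\mathcal B}$, then some $w\in V_l$ satisfies $w\neq b_v$ in $R_v$ for all $v\in\mathcal B$.
\end{lemma}
\begin{proof}
By~\eqref{eq:onto}, the number of $w\in V_l$ with a given image in $R_D$ differs from $q^{l+1}/|D|$ by at most $1$. By inclusion--exclusion, the number of admissible $w$ is at least
\[
q^{l+1}\prod_{v\in\mathcal B}(1-|v|^{-1})-2^{\#\mathcal B}\geq q^{l+1}2^{-\#\mathcal B}-2^{\#\mathcal B}>0.\qedhere
\]
\end{proof}

In each application we have $l\geq h-1$, and $\mathcal B$ has total degree $O(d)$. Then $\#\mathcal B=o(d)$, so the hypothesis holds.

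\subsection{Contribution from small moduli}
The following rescaling is similar in spirit to the treatment of major arcs for smooth Weyl sums by Liu--Zhao~\cite{LZ} and Br\"udern--Wooley~\cite{BW}. Here it is made possible by bi-additivity.

\begin{lemma}\label{le:small}
We have
\[
\sum_{\deg D\leq3(d-h)/2}\ \sum_{a\in R_D^\times}W_d(\psi_{D,a})\leq E(d-h).
\]
\end{lemma}
\begin{proof}
Given $D$, use Lemma~\ref{le:sieve} to choose $z\in V_h$ that is a unit in $R_D$. The average of a character over a group cannot decrease on passing to a subgroup. Applying this first in $x$ and then in $y$, with the subgroup $zV_{d-h}\subset V_d$, we get
\[
0\leq\avg_{x,y\in V_d}\psi_D(axy(x+y))\leq\avg_{x,y\in V_{d-h}}\psi_D(az^3xy(x+y)).
\]
Thus $W_d(\psi_{D,a})\leq W_{d-h}(\psi_{D,az^3})$. Since $a\mapsto az^3$ permutes $R_D^\times$ and $W_{d-h}\geq0$, the result follows from Lemma~\ref{le:dirichlet}(iii) with $n=3(d-h)$.
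\end{proof}

\subsection{Contribution from large moduli}
To construct square-free moduli we vary a polynomial while keeping a derivative fixed. This device is due to Ramsay~\cite{Ramsay} and Poonen~\cite{Poonen}; see Carmon--Entin~\cite{CE} for its use in short intervals.

\begin{lemma}\label{le:large}
Let $\chi=\psi_{D,a}\in V_{3d}^\vee$, where $a\in R_D^\times$ and $3(d-h)/2<\deg D\leq3d/2+1$. Then $\chi=\psi_{D_1,a_1}$ for some square-free $D_1$ with $\deg D_1\leq\deg D+4h$ and some $a_1\in R_{D_1}^\times$.
\end{lemma}
\begin{proof}
Let $k=\deg D$ and write $D=\dv(r)$ with $r\in V_k$. Put $j=k+4h$ and $l=j+k-2-3d$, so that $j\leq2d$ and $l\geq h-1$. By Lemma~\ref{le:sieve}, some $z\in V_l$ is a unit in $R_D$. By~\eqref{eq:onto}, some $s\in V_j$ satisfies $as=z$ in $R_D$. Replacing $s$ by $s+tr$ changes the derivative $(rs)'$ by $r^2$, so we may assume that $(rs)'\neq0$. Consider
\[
f=s+w^2r\in V_j,\qquad w\in V_{2h}.
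\]
We have $(rf)'=(rs)'$, so any prime whose square divides $f$ must divide $(rs)'$. Let $\mathcal B$ consist of $\infty$ and the primes dividing $(rs)'$. Since $s$ is a unit in $R_D$, the forms $r$ and $s$ have no common zero. Hence for each $v\in\mathcal B$, at most one value of $w$ in $R_v$ makes $f$ vanish in $R_v$. Lemma~\ref{le:sieve} provides a $w$ that avoids all these values. Then $f\neq0$ and $\dv(f)$ is square-free.

For $y\in V_{3d-j}$ we have $zy\in V_{k-2}$, so~\eqref{eq:psi} gives
\[
\chi(fy)=\psi_D(asy)=\psi_D(zy)=1.
\]
Now apply Lemma~\ref{le:dirichlet}(i) to $f$.
\end{proof}

Let $A_k^\flat(\bm c)$ be the sum of $S_D(\bm c)$ over the square-free $D$ of degree $k$. Since $W_d\geq0$, we may combine Lemmas~\ref{le:dirichlet}(ii), \ref{le:small} and~\ref{le:large} with~\eqref{eq:delta} to obtain
\begin{equation}\label{eq:evenstart}
E(d)\leq E(d-h)+\sum_{0\leq k\leq3d/2+4h+1}q^{-2k}\sum_{\bm c\in V_e^6}|A_k^\flat(\bm c)|,
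\end{equation}
where again $e=k-d-2$. In this range $e\leq d/2+4h$ and $3e-k\leq8h$.

By~\eqref{eq:64} we always have $A_k^\flat(\bm c)\ll q^{k+\eps d}$. If $\Phi^*(\bm c)\neq0$, then
\[
\sum_{n\geq0}A_n^\flat(\bm c)u^n=Z(u)\prod_{v\ \mathrm{bad}}\big(1+S_v(\bm c)u^{\deg v}\big).
\]
Each of the $o(d)$ bad factors has modulus at most $65$ for $|u|\leq1$. So in this case Lemma~\ref{le:RH} and Cauchy's estimate give $A_k^\flat(\bm c)\ll q^{\eps d}$.

If $e<0$, only $\bm c=\bm0$ occurs, and the $k$th term in~\eqref{eq:evenstart} is $O(q^{\eps d})$. If $e\geq0$, then Lemma~\ref{le:dual} bounds this term by
\[
O\big(q^{\eps d}(q^{6e-2k}+q^{3e-k}E(e))\big).
\]
The trivial character shows that $E(e)\geq1$. Taking $\eps=\delta/2$, we arrive at
\begin{equation}\label{eq:recursion}
E(d)\leq E(d-h)+O_\delta\Big(q^{17\delta d}\max_{0\leq e\leq d/2+4h}E(e)\Big).
\end{equation}

\subsection{Completion of the proof}
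As in~\cite[Section 6.3]{GH}, the self-duality of the form in characteristic $2$ has led to an estimate that improves itself. Let
\[
\lambda=\limsup_{d\to\infty}\frac{\log_qE(d)}d.
\]
Since $1\leq E(d)\leq q^{3d+1}$, we have $0\leq\lambda\leq3$. From~\eqref{eq:recursion} we get
\[
\lambda\leq\max\big\{(1-\delta)\lambda,\ 17\delta+(\tfrac12+4\delta)\lambda\big\}
\]
for every $0<\delta<1/10$. If $\lambda$ were positive, both terms on the right would be less than $\lambda$ for small $\delta$. Hence $\lambda=0$. This is~\eqref{eq:goal} for even $q$, and the proof of Theorem~\ref{th:main} is complete.

\end{document}
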